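\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Cyc}{\mathrm{C}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\ol}{\overline}
\newcommand{\case}[2]{\smallskip\noindent\underline{Case #1:} \emph{#2}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title[Transitive string C-groups]{An elementary proof of the rank bound
for transitive string C-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Fernandes, Leemans and Mixer proved that a transitive string C-group
of degree $n$, other than $\Sym_n$ and $\Alt_n$, has rank at most $n/2+1$, and
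they determined those of rank greater than $n/2$. We give a proof which uses
neither the Classification of Finite Simple Groups nor a computer. It follows
the supports of two commutators, one at each end of the string.
\end{abstract}

\maketitle

\section{Introduction}

String C-groups whose rank is large compared with their degree have been much
studied since the work of Fernandes and Leemans on symmetric groups~\cite{fl}.
A basic tool is the theorem of Cameron, Fernandes, Leemans and
Mixer~\cite{cflm} on transitive groups. It was used to find the highest rank
for the alternating groups~\cite{cflm2} and to count the string C-groups of
high rank~\cite{cfl}, and Fernandes and Piedade have continued the analysis to
rank $n/2$~\cite{fp}.

The proof in~\cite{cflm}, which is the only one we know of, depends on the
Classification of Finite Simple Groups through theorems of Whiston~\cite{w}
and Mar\'oti~\cite{maroti}. It also uses the classifications
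in~\cite{cc,fl}, Conder's bounds on the order of a string
C-group~\cite{conder}, and computer calculations for small degrees and for a
list of primitive groups. The proof given here needs none of these. Its only
outside ingredients are the nineteenth-century facts in
Theorem~\ref{classical}.

A \emph{string C-group} of \emph{rank} $d$ is a group $\Gamma$ with a sequence
of generating involutions $\rho_0,\ldots,\rho_{d-1}$ such that
\begin{itemize}
\item $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|>1$;
\item $\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle
=\langle\rho_i:i\in I\cap J\rangle$ for all sets $I,J$ of indices.
\end{itemize}
These are the automorphism groups of abstract regular
polytopes~\cite[Section 2E]{ARP}. The \emph{Schl\"afli type} lists the orders
of the products $\rho_{i-1}\rho_i$, and the \emph{dual} is obtained by
reversing the sequence.

\begin{thm}[\cite{cflm}]\label{main}
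Let $\Gamma$ be a string C-group of rank $d$, acting as a transitive
permutation group of degree $n$ other than $\Sym_n$ or $\Alt_n$. Then either
\begin{enumerate}
\item $d\le n/2$,
\end{enumerate}
or $d=n/2+1$ and, up to isomorphism and duality, one of the following holds:
\begin{enumerate}
\setcounter{enumi}{1}
\item $n=2m$ with $m\ge3$ odd, and $\Gamma=\Cyc_2\wr\Sym_m$ with generators
\begin{align*}
z&=(1,m+1)(2,m+2)\cdots(m,2m),\\
\sigma_0&=(2,m+2)\cdots(m,2m),\\
\sigma_i&=(i,i+1)(m+i,m+i+1)\qquad(1\le i\le m-1),
\end{align*}
in the order $z,\sigma_0,\ldots,\sigma_{m-1}$, of type $[2,4,3,\ldots,3]$, or
in the order $z,\sigma_{m-1},\ldots,\sigma_0$, of type $[2,3,\ldots,3,4]$;
\item $\Gamma$ is one of the imprimitive groups in Table~\ref{small};
\item $n=6$ and $\Gamma=\PGL_2(5)\cong\Sym_5$, of type $[3,3,3]$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|l|}
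\hline
Degree&Structure&Order&Schl\"afli type\\
\hline\hline
6&$\Sym_3\times\Sym_3$&36&$[3,2,3]$\\
6&$\Cyc_2\wr\Sym_3$&48&$[2,3,3]$\\
8&$2^4:(\Sym_3\times\Sym_3)$&576&$[3,4,4,3]$\\
\hline
\end{tabular}
\end{center}
\caption{The imprimitive exceptions outside the infinite family.}\label{small}
\end{table}

The first group in the table acts on $\Sym_3$ by left and right
multiplication. The last has generators
\begin{equation}\label{gens}
\begin{gathered}
(15)(27)(36)(48),\quad(17)(26)(35)(48),\quad(14)(23)(58)(67),\\
(16)(27)(35)(48),\quad(15)(26)(37)(48),
\end{gathered}
\end{equation}
and contains $\Alt_4\times\Alt_4$. Our statement differs slightly from the one
printed in~\cite{cflm}. We include both orders in (b), as was observed by Mixer
(see~\cite{cfl,fp}), so the example of type $[2,3,4]$ now falls under (b). We
also correct the type of $\Sym_3\times\Sym_3$, given there as $[2,3,3]$.

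The main idea is this. Take the support of $(\rho_0\rho_1)^2$, and form its
closure under $\rho_0,\ldots,\rho_j$ for increasing $j$. By transitivity, each
new generator adds a point. If the supports of $(\rho_0\rho_1)^2$ and
$(\rho_{d-2}\rho_{d-1})^2$ are disjoint, then a generator which adds only one
point produces a $3$-cycle. This accounts for the factor $2$ in the theorem.

Section~\ref{s:products} reduces the problem to a long connected string,
possibly with some central generators. We then separate three cases: the two
supports meet (Proposition~\ref{meet}); they are disjoint and $\Gamma$ is
imprimitive (Proposition~\ref{imprim}); they are disjoint and $\Gamma$ is
primitive (Proposition~\ref{prim}).

Several devices are borrowed. The way we find a $3$-cycle goes back to Bochert.
Counting orbits as the generators are adjoined is the fracture graph argument
of Fernandes, Leemans and Mixer~\cite{flm}. The estimate $2\cdot3^{d-1}$ in
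Lemma~\ref{basic} is the simplest of those in~\cite{conder}, and the use of
the even-weight module at the end of Section~\ref{s:imprim}
follows~\cite{cflm}.

\section{Preliminaries}

We call $\Sym_n$ and $\Alt_n$, in their natural actions, \emph{giants}. We
write $\Dih_8$ for the dihedral group of order $8$. For the following facts,
see~\cite[Sections 2.9 and 3.3]{DM}; for double transpositions, see
also~\cite[Proposition 6.1]{jones}.

\begin{thm}\label{classical}
\begin{enumerate}
\item \textup{(Jordan)} A primitive group is a giant if it contains a
transposition or a $3$-cycle, or if it has degree at least $9$ and contains a
double transposition.
\item If the supports of two permutations have exactly one common point, then
their commutator is a $3$-cycle.
\item A transitive group of degree at most $7$ which is not a giant lies in
$\Dih_8$ (degree $4$), $\AGL_1(5)$ (degree $5$), $\Cyc_2\wr\Sym_3$,
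$\Sym_3\wr\Cyc_2$ or $\PGL_2(5)$ (degree $6$), or $\AGL_1(7)$ or $\PSL_3(2)$
(degree $7$).
\end{enumerate}
\end{thm}

The \emph{diagram} of a string C-group $\Gamma$ joins two generators when they
do not commute, and $\Gamma$ is \emph{connected} if its diagram is. Any
subsequence of the generators generates a string C-group. We write
$\Gamma_{<j}$, $\Gamma_{>j}$ and $\Gamma_j$ for the subgroups generated by the
$\rho_i$ with $i<j$, $i>j$ and $i\ne j$ respectively. Thus
$\Gamma_j=\Gamma_{<j}\times\Gamma_{>j}$ and $\rho_j\notin\Gamma_j$. If $\Gamma$
is transitive and $\Gamma_j$ is not, then adjoining $\rho_j$ to any subgroup of
$\Gamma_j$ lowers its number of orbits.

\begin{lemma}\label{basic}
Let $\Gamma$ be a string C-group of rank $d$.
\begin{enumerate}
\item If $\rho_i$ and $\rho_j$ do not commute, then
$(\rho_i\rho_j)^2\notin\Gamma_j$.
\item If $\Gamma$ is non-abelian then $|\Gamma|\ge3\cdot2^{d-1}$, and if
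$\Gamma$ is connected then $|\Gamma|\ge2\cdot3^{d-1}$.
\item If $\Gamma$ is a permutation group, then no $\Gamma_j$ is a transitive
giant.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\Gamma_j$ meets the dihedral group $\langle\rho_i,\rho_j\rangle$ in
$\langle\rho_i\rangle$. This does not contain $(\rho_i\rho_j)^2$, and its index
is the order of $\rho_i\rho_j$. So adjoining $\rho_j$ to a set of generators
containing $\rho_i$ multiplies the order by at least $3$, which gives (b). In
(c) we would have $\Gamma_j=\Alt_n$ and $\Gamma=\Sym_n$ with $n\ge3$. Then
$\rho_j$ is not central, and (a) fails.
\end{proof}

Suppose that $A$ and $B$ are commuting permutation groups and that $AB$ is
transitive of degree $n$. Let $A$ have $p$ orbits and $B$ have $q$ orbits. Each
group permutes the orbits of the other transitively, so each is faithful on all
of its own orbits. The intersections of an $A$-orbit with a $B$-orbit, which we
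call \emph{cells}, have a common size $t$, and $n=pqt$. An $A$-orbit has $qt$
points, and its stabiliser in $B$ induces on it a semiregular group of order
$t$ which centralises $A$. In particular, if $p=1$ then $B$ is semiregular of
order $t$.

\begin{lemma}\label{eight}
Suppose in addition that $A$ and $B$ are non-abelian and $n\le8$. Then either
$n=6$ and they are the left and right regular representations of $\Sym_3$, or
$n=8$ and they have the same derived group, of order $2$.
\end{lemma}

\begin{proof}
If $p=1$ or $q=1$ then $t\in\{6,8\}$, so $A$ and $B$ are the two regular
representations of a group of order $6$ or $8$. Otherwise $t>1$, since $t=1$
would give $p,q\ge3$. So $p=q=t=2$. Then each group is $\Dih_8$, and its centre
interchanges the two points of every cell.
\end{proof}

We prove Theorem~\ref{main} by induction on $d$. \emph{Until the end of
Section~\ref{s:prim}, the theorem is assumed for all ranks less than $d$.} This
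already gives a substitute for Whiston's theorem.

\begin{lemma}\label{nminus1}
A transitive string C-group $G$ of degree $n$ and rank $e\le d$ has
$e\le n-1$.
\end{lemma}

\begin{proof}
If every $G_j$ is intransitive, each generator in turn lowers the number of
orbits. Suppose that $G_j$ is transitive. It is not a giant, so $n\ge4$ and the
theorem applies to it. Hence $e\le n/2+1$, or $n\ge6$ and $e=n/2+2$.
\end{proof}

\section{Direct products and small ranks}\label{s:products}

\begin{prop}\label{product}
Let $A\times B$ be a transitive string C-group of degree $n$, where $A$ and $B$
are non-abelian and are generated by complementary sets of $a<d$ and $b<d$
generators. Suppose that $B$ is connected. Then $n\ge2(a+b+1)$, except in the
following cases:
\begin{enumerate}
\item $A\cong B\cong\Sym_3$, acting on $6$ points as in Lemma~\ref{eight}, or
on the two coordinates of a $3\times3$ grid;
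\item $n=12$, $B\cong\Sym_3$, and $A\cong\Sym_3\times\Sym_3$ has type
$[3,2,3]$.
\end{enumerate}
\end{prop}

Among the groups in parts (b)--(d) of Theorem~\ref{main}, only
$\Cyc_2\wr\Sym_m$ has a non-trivial centraliser in the symmetric group, namely
its centre of order $2$. A non-abelian giant has trivial centraliser.

\begin{proof}
Let $p,q,t$ be as above, and note that $a,b\ge2$.

\case{1}{$t=1$.}
By Lemma~\ref{nminus1}, $n=pq\ge(a+1)(b+1)$. So $n\ge2(a+b+1)$ unless $a=b=2$
and $p=q=3$.

\case{2}{$t,p,q\ge2$.}
Apply the theorem to $A$ on one of its orbits. Either $a\le qt/2$, or $A$ is
$\Cyc_2\wr\Sym_q$ with $t=2$, $q\ge3$ and $a=q+1$. In the latter event $A$
contains the involution $z$ which interchanges the two points of every cell.
Then $z\notin B$. Hence $b\le p$ by the same argument for $B$, and $p\ge3$,
since otherwise $B\cong\Dih_8$ would contain $z$. Thus
$a+b+1\le p+q+2\le pq=n/2$.

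So we may assume that $a\le qt/2$ and, likewise, that $b\le pt/2$. Then
$a+b+1\le pqt/2$ unless $p=q=2$ and $a=b=t$. In that case $B$ centralises a
semiregular group of order $t$ on $2t$ points. So
$2\cdot3^{t-1}\le|B|\le2t^2$, and $t\le3$. If $t=2$, then Lemma~\ref{eight}
contradicts $A\cap B=1$. If $t=3$, then $|B|=18$, although $B$ has two
commuting generators.

\case{3}{$p=1$ or $q=1$.}
We shall not use the connectedness of $B$, so assume that $p=1$. Then $B$ is
semiregular of order $t\ge3\cdot2^{b-1}$.

If $q=1$, then $A$ and $B$ are the two regular representations of a group whose
centre is $A\cap B=1$. This group is generated by involutions, so $n$ is even
and $n\ne8,12$. Now $n\ge3\cdot2^{\max(a,b)-1}$ gives $n\ge4\max(a,b)+2$,
unless $n=6$.

If $q\ge2$, take a non-central generator $y$ of $B$ and a conjugate $y'\ne y$
in $B$. An element of $A$ which stabilises all $\langle y\rangle$-orbits also
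stabilises all $\langle y'\rangle$-orbits. It is then trivial, because $y$ and
$y'$ agree at no point. So $A$ acts faithfully and transitively on the $n/2$
orbits of $\langle y\rangle$, with $q$ blocks of size $t/2\ge3$. By the
theorem, $a\le n/4+1$. This suffices if $b+2\le n/4$. That inequality holds if
$t>6$, since then $b+2\le t/2$, and also if $t=6$ and $q\ge3$. There remains
$t=6$, $n=12$, $a=4$. Here $A$ is $\Sym_3\times\Sym_3$, the only listed group
of degree $6$ with blocks of size $3$.
\end{proof}

From now on, $\Gamma$ is a string C-group of rank $d$, transitive on a set
$\Omega$ of size $n$ and not a giant, and we assume that
\[n<2d.\]
It is not abelian, since it would then be regular and $n=2^d$. If its diagram
has two components with more than one vertex, then Proposition~\ref{product}
shows that $\Gamma$ is the first group in Table~\ref{small}. So we may assume
that
\[\Gamma=Z\times\Lambda,\qquad\Lambda=\langle\rho_0,\ldots,\rho_{r-1}\rangle,
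\qquad d=r+u,\]
where $\Lambda$ is connected and non-abelian, and $Z$ is generated by the
$u\ge0$ central generators. The group $Z$ is semiregular of order $2^u$. We
have renumbered so that only the generators of $\Lambda$ carry indices; thus
$\Gamma_j=Z\times\Lambda_{<j}\times\Lambda_{>j}$.

\begin{prop}\label{lowrank}
If $r\le4$, then $n=6$ and $\Gamma$ is listed in Theorem~\ref{main}.
\end{prop}

\begin{proof}
Suppose first that $Z\ne1$. As $2^u$ divides $n$ and $2<n<2u+8$, we have $n=2m$
with $m\in\{2,3,4\}$. Write $\Gamma=\langle z\rangle\times G$, where $z$ is a
central generator and $G$ has rank $d-1\ge m$. By Lemma~\ref{nminus1}, the
action of $G$ on the $m$ orbits of $\langle z\rangle$ has a kernel $K\ne1$,
which is a $2$-group. If $m\ne3$, a Sylow $2$-subgroup of $G$ is transitive on
these orbits and centralises a non-trivial element of $K$. That element can
only be $z$, a contradiction.

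So $n=6$, $u=1$, $r\ge3$ and $\Gamma\le\Cyc_2\wr\Sym_3\cong Z\times\Sym_4$. By
Lemma~\ref{basic}(b), $\Lambda\cong\Sym_4$ and $r=3$. Type $[4,4]$ would force
$|\Lambda|\ge32$. Hence $\Lambda$ is the Coxeter group $[3,3]$, or the quotient
of $[3,4]$ or $[4,3]$ by its centre. These give the second row of
Table~\ref{small}, and (b) with $m=3$.

Now suppose that $Z=1$, so that $n\le7$. We use Theorem~\ref{classical}(c) and
Lemma~\ref{basic}(b). If $n$ is $4$ or $5$, then $|\Gamma|\le10$ and $d\ge3$,
which is impossible. So $d=4$, $|\Gamma|\ge54$, and $\Gamma$ is $\PSL_2(5)$,
$\PSL_3(2)$, $\Sym_3\wr\Cyc_2$ or $\PGL_2(5)$.

The centraliser of $\rho_0$ contains
$\langle\rho_0\rangle\times\langle\rho_2,\rho_3\rangle$, of order at least
$12$. This excludes the first two groups. In the last two, centralisers of
involutions have order $8$ or $12$. So $\rho_2\rho_3$ has order $3$, and dually
so has $\rho_0\rho_1$. As $\rho_0$ and $\rho_3$ commute, $\Gamma$ has no
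quotient $\Dih_8$, which excludes $\Sym_3\wr\Cyc_2$. Finally, in $\Sym_5$ the
elements $\rho_0,\rho_3$ are transpositions, and hence so are their conjugates
$\rho_1,\rho_2$. This gives (d).
\end{proof}

\section{The supports of two commutators}

We assume from here on that $r\ge5$. Put
\[D=\langle\rho_0,\rho_1\rangle,\quad c=(\rho_0\rho_1)^2,\qquad
D^*=\langle\rho_{r-2},\rho_{r-1}\rangle,\quad c^*=(\rho_{r-2}\rho_{r-1})^2,\]
and $H=Z\times D\times D^*$. The $r-4$ generators $\rho_2,\ldots,\rho_{r-3}$,
and their indices, are called \emph{middle}.

Let $S$ and $S^*$ be the supports of $c$ and $c^*$. Since $\langle c\rangle$ is
the derived group of $D$, the set $S$ is the union of the orbits on which $D$
induces a non-abelian group. Each such orbit has at least three points, and is
not contained in a $Z$-orbit. Every generator except possibly $\rho_2$
preserves $S$. The dual statements hold for $S^*$.

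\begin{prop}\label{meet}
If $S\cap S^*\ne\emptyset$, then $\Gamma$ is the last group in
Table~\ref{small}.
\end{prop}

\begin{proof}
Fix $x\in S\cap S^*$. We first show that $Z=1$ and $d=5$, and that $H$ acts on
one of its orbits as in Proposition~\ref{product}(a).

\case{1}{$Z\ne1$.}
By Proposition~\ref{product}, $\Gamma_j$ is intransitive for all middle $j$. So
$H$ has at least $r-3$ orbits. We claim that the sum of $|O|-|Z|$ over these
orbits $O$ is at least $8$. Note that $|O|$ is a multiple of $|Z|$, and is at
least $2|Z|$ if $O$ meets $S\cup S^*$. So the claim holds if $|x^H|>8$.
Otherwise we apply Lemma~\ref{eight} to $D$ and $D^*$. Its first alternative is
impossible, as that group of degree $6$ has trivial centraliser. So $|x^H|=8$,
and $c,c^*$ agree on $x^H$. Since $c\ne c^*$, a second orbit meets $S\cup S^*$,
and the claim follows. Thus $n\ge2^u(r-3)+8\ge2(r+u)$, a contradiction.

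\case{2}{$Z=1$, and $\Gamma_j$ has an orbit of size at least $n-1$ for some
middle $j$.}
Then $\Gamma_j$ is faithful on this orbit, and Proposition~\ref{product} gives
what we want.

\case{3}{$Z=1$, and there is no such orbit.}
For a subgroup $K$, let $w(K)$ be the sum of $\min(|O|,2)$ over the orbits $O$
of $K$. Merging orbits never increases $w$. Merging a non-trivial orbit with a
fixed point lowers it by $1$, and merging two non-trivial orbits lowers it by
$2$. Put $H_j=\langle\Gamma_{<j},D^*\rangle$, so that $H_2=H$ and
$H_{d-2}=\Gamma$. For middle $j$, put $\delta_j=w(H_j)-w(H_{j+1})$.

Let $O$ be the $\Gamma_j$-orbit of $x$. The group $\Gamma_{<j}$ has no fixed
point in $O$, and $\rho_j$ takes some $a\in O$ to a point $b\notin O$. So
$\delta_j\ge1$. Suppose that $\delta_j=1$. Then $H_j$ fixes $b$, the
$H_{j+1}$-orbit of $a$ is $a^{H_j}\cup\{b\}$, and $a$ is the only point which
$\rho_j$ takes out of $O$. For $i\ge j+2$, the generator $\rho_i$ preserves $O$
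and commutes with $\rho_j$. So it fixes $a$ and $b$, and it fixes the
$\Gamma_{<j}$-orbit $X$ of $a$ pointwise.

As $O\cup\{b\}\ne\Omega$, the generator $\rho_{j+1}$ must move $b$. Hence $j+1$
is a middle index, and $D^*$ fixes $X$ pointwise. Since $D^*$ moves $x$, we
have $X\ne O$, so $\rho_{j+1}$ takes $X$ to another $\Gamma_{<j}$-orbit $X'$ in
$O$. Now $X\cup\{b\}$, $X'$ and $b^{\rho_{j+1}}$ lie in three different
$H_{j+1}$-orbits, which $\rho_{j+1}$ merges. Therefore $\delta_{j+1}\ge3$.

Summing, we get $w(H)\ge2+2(d-4)\ge n-5$. So the sum of $|O|-2$ over the
$H$-orbits $O$ with more than two points is at most $5$. By Lemma~\ref{eight},
$x^H$ has size $6$, and it is the only orbit of size $6$ of $D$ and of $D^*$.
It is therefore preserved by $\rho_i$ for $i\ge3$ and for $i\le d-4$. As $H$ is
intransitive, this forces $d=5$.

\smallskip
We now have $d=5$ and $n\le9$. It remains to determine $\rho_2$, which
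centralises $V=\langle\rho_0,\rho_4\rangle$ and does not lie in $V$.

\smallskip\noindent\emph{The grid.}
Here $\Omega=\mathbb F_3^2$, with $\rho_0$ and $\rho_4$ negating the first and
second coordinates respectively. The centraliser of $V$ is
$V\times\langle\tau_1,\tau_2\rangle$, where $\tau_1$ transposes the points
$(\pm1,0)$ and $\tau_2$ transposes $(0,\pm1)$. The double transposition
$\tau_1\tau_2$ preserves neither the rows nor the columns, which are the only
non-trivial block systems of $H$. So it is not in $\Gamma$, by Jordan's
theorem. Up to duality, then, $\Gamma_0$ contains an element
$g\in\{\tau_1,\tau_1\rho_0\}$. Now $(g\rho_1)^2$ acts as $c$ on one or two
rows, and trivially on the rest. The product of its three conjugates under
$\langle c^*\rangle$ is $c^{\pm1}$. So $c\in\Gamma_0$, contrary to
Lemma~\ref{basic}(a).

\smallskip\noindent\emph{The orbit of size $6$.}
Call it $\Theta$. It consists of two triples, the cosets of $\Alt_3$, which are
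interchanged by each generator of $H$. If $n\le8$, then $\langle c,c^*\rangle$
contains a $3$-cycle on each triple. The involutions $\rho_0$ and $\rho_4$
agree on two points $a,a'$ of $\Theta$, one in each triple, and $V$ is regular
on the set $Q$ of the other four. As $n\le9$, the generator $\rho_2$ preserves
$Q$. So $\rho_2=\tau g$, where $g\in V$ and $\tau$ is an involution which
centralises $V$ and fixes $Q$ pointwise.

If $n=6$, then $\tau=(a,a')$ and $\Gamma=\Sym_6$. So $n>6$, and $\tau$ takes
$a,a'$ to points $b,b'$ outside $\Theta$, which both $\rho_0$ and $\rho_4$
interchange. A ninth point would have to be moved by $\rho_1$ or $\rho_3$. Then
$D$ or $D^*$ would induce $\Sym_3$ outside $\Theta$ while commuting there with
$(b,b')$. Hence $n=8$ and $\tau=(a,b)(a',b')$. By Jordan's theorem $\Gamma$ is
imprimitive, and each of its two blocks consists of a triple and one of $b,b'$.
So $\rho_1$ and $\rho_3$ also interchange $b$ and $b'$.

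The edges of $\rho_1$ and $\tau$ now form a path
$a^{\rho_1},a,b,b',a',a'^{\rho_1}$ and one further $\rho_1$-edge. It follows
that $(\rho_1\tau)^3=\rho_4$, and dually $(\rho_3\tau)^3=\rho_0$. Thus $\tau$
lies in neither $\Gamma_4$ nor $\Gamma_0$, and so $g=\rho_0\rho_4$. All the
generators are now determined, and they are those in~\eqref{gens}. The
conjugates of $\rho_2$ generate the product $2^4$ of the Klein four-groups on
the two blocks, and $\Gamma=2^4:H$.
\end{proof}

In the next two sections we may therefore assume that $S\cap S^*=\emptyset$.
For $2\le j\le r$, put
\[L_j=\bigcup_{g\in\Lambda_{<j}}S^g,\qquad\text{so that }L_2=S.\]
Given a block system, let $\ol X$ be the set of blocks which meet a set $X$.

\begin{lemma}\label{growth}
For $2\le j<r$, the set $L_j$ is invariant under $\Gamma_j$, and
$L_{j+1}\supsetneq L_j$ unless $L_j=\Omega$. For middle $j$, we have
$L_j\cap S^*=\emptyset$, so $\Gamma_j$ is intransitive. If $\Gamma$ has a
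system of $m$ blocks, none of which meets both $S$ and $S^*$, then the same
statements hold for $\ol L_j$ and $\ol{S^*}$, and
\begin{equation}\label{blocks}
m\ge|\ol S|+|\ol{S^*}|+r-5.
\end{equation}
\end{lemma}

\begin{proof}
The group $Z\times\Lambda_{>j}$ centralises $\Lambda_{<j}$, which contains $c$.
So it preserves $L_j$. If $L_{j+1}=L_j$, then $\rho_j$ preserves this set too,
and it is $\Omega$. For middle $j$, the group $\Lambda_{<j}$ preserves $S^*$.
The same arguments apply to blocks, and give
$|\ol L_{r-3}|\ge|\ol S|+r-5$.
\end{proof}

\section{Transitive imprimitive groups}\label{s:imprim}

In this section $r\ge5$, $S\cap S^*=\emptyset$, and $\Gamma$ has $m\ge2$ blocks
of size $k\ge2$. If $Z\ne1$, we take the blocks to be the $Z$-orbits.

\begin{prop}\label{imprim}
Under these assumptions, $\Gamma$ is as in Theorem~\ref{main}(b).
\end{prop}

If $Z\ne1$ or $k=2$, then each of $S$ and $S^*$ is a union of at least two
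blocks, so~\eqref{blocks} gives $m\ge r-1$. Since $2^u(r-1)\ge2(r+u)$ for
$u\ge2$, we have $u\le1$. Thus either $k\ge3$ and $Z=1$, or $k=2$ and
$r=d-u\ge m$.

\begin{proof}
We take $k\ge3$ first.

\case{1}{$k\ge3$, and some block $\Delta$ meets both $S$ and $S^*$.}
Choose $H$-orbits $O\subseteq S$ and $O^*\subseteq S^*$ which meet $\Delta$, in
$f$ and $f^*$ points respectively. Let $\beta$ be the number of images of
$\Delta$ under $H$. As $c$ fixes a point of $\Delta$, it stabilises $\Delta$,
so $f\ge2$. Also $\beta f=|O|\ge3$, and the same holds for $f^*$. Hence
$\beta+f+f^*\ge7$ unless $\beta=f=f^*=2$. In that event $D$ induces $\Dih_8$ on
$O$, so $D^*$ acts on $O$ within $\langle c\rangle$ and stabilises $\Delta$.
Dually $D$ stabilises $\Delta$, which contradicts $\beta=2$.

By adjoining at most $m-\beta$ middle generators to $H$, we obtain a group
which is transitive on the blocks. It has at most $k-f-f^*+2$ orbits on
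$\Omega$, and each remaining middle generator lowers this number. So
\[d-4\le(m-\beta)+(k-f-f^*+1)\le m+k-6.\]
Thus $d\le m+k-2\le mk/2$, a contradiction.

\case{2}{$k\ge3$, and no block meets both $S$ and $S^*$.}
Put $s=|\ol S|+|\ol{S^*}|\le m$. By~\eqref{blocks}, $d\le m+5-s$, and so
$(k-2)m\le9-2s$. This leaves the three possibilities below. In each of them we
may assume by duality that $S^*$ lies in one block $\Delta$. This block is
stabilised by every generator except $\rho_{d-3}$, which must take it to
another block $\Delta'$. So $\rho_{d-1}$ acts non-trivially on both $\Delta$
and $\Delta'$.
\begin{itemize}
\item $s=2$, $k=3$. Here $S$ is a block on which $D$ induces $\Sym_3$. So
$\rho_{d-1}$ fixes $S$ pointwise, and hence also $L_{d-2}$. The latter is a
union of at least $d-3$ blocks, not including $\Delta$ or $\Delta'$. Thus
$d\le m+1\le n/2$.
\item $s=2$, $k=4$, $m=2$, $d=5$. Here $S\subseteq\Delta'$. On $\Delta'$, the
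non-abelian group $D$ is centralised by $\rho_4\ne1$, so it is $\Dih_8$ and
$\rho_4$ acts as $c$. Thus $\rho_4=c\,c^{\rho_2}\in\Gamma_4$.
\item $s=k=m=3$, $d=5$. Here $D^*$ induces $\Sym_3$ on $\Delta$, so $\rho_0$ is
trivial on $\Delta$ and on $\Delta'$. It is therefore a transposition in the
third block $\Delta''$, and $\rho_1$ interchanges $\Delta'$ and $\Delta''$. Now
$\rho_4$ commutes with $\rho_0,\rho_1,\rho_2$, so it induces a transposition on
each block and agrees with $\rho_0$ on $\Delta''$. Thus
$\rho_4=\rho_0\,\rho_0^{\rho_1}\rho_0^{\rho_1\rho_2}\in\Gamma_4$.
\end{itemize}
Each of these conclusions is a contradiction.

\case{3}{$k=2$.}
The \emph{flip} of a set of blocks is the permutation which interchanges the
two points of each of them and fixes all other points. Since $r\ge m$, we have
$|\ol S|+|\ol{S^*}|\le5$ by~\eqref{blocks}. Reversing the generators of
$\Lambda$ if necessary, we assume that $|\ol S|=2$. Then $D$ induces $\Dih_8$
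on $S$, and $c$ is the flip of $\ol S$. For $i\ge3$, the generator $\rho_i$
acts on $S$ within $\langle c\rangle$. Consequently
\begin{equation}\label{fixes}
\rho_i\text{ stabilises every block in }\ol L_j\text{ whenever }i>j\ge2.
\end{equation}

Suppose that $|\ol{S^*}|=2$, so that $c^*$ is the flip of $\ol{S^*}$. At most
one block lies outside $\ol L_{r-3}\cup\ol{S^*}$. By~\eqref{fixes}, $D^*$
stabilises every block outside $\ol{S^*}$. Now $\rho_{r-3}$ commutes with
$\rho_{r-1}$ and does not preserve $\ol{S^*}$. So $\rho_{r-1}$ stabilises all
blocks, and $\rho_{r-2}$ induces the transposition on $\ol{S^*}$. Hence
$\Lambda_{<r-1}$ is transitive on the blocks. It therefore contains a conjugate
$v$ of $c$ which flips a block of $\ol{S^*}$. But then $c^*$ is $v$ or
$v\,v^{\rho_{r-2}}$, contrary to Lemma~\ref{basic}(a).

So $|\ol{S^*}|=3$ and $D^*$ induces $\Sym_3$ on $\ol{S^*}$. Equality holds
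in~\eqref{blocks}, $r=m$, and $Z$ is generated by the flip $z$ of all the
blocks. As $\rho_{m-1}$ moves two blocks,~\eqref{fixes} gives
$|\ol L_{m-2}|\le m-2$. We can thus number the blocks so that
$\ol L_j=\{1,\ldots,j\}$ for $2\le j\le m-2$. The group $D$ preserves these
sets and centralises $D^*$, so it induces $\langle(1,2)\rangle$ on the blocks.

Let $G=\Lambda_{<l}$, with $l$ least such that $G$ is transitive on the blocks.
The conjugates of $(1,2)$ under $G$ are the edges of a graph on the blocks.
Each generator takes $\{1,2\}$ to a set meeting $\{1,2\}$; for $\rho_2$ this is
because $|\ol L_3|=3$. So the graph is connected, and $G$ induces $\Sym_m$. As
$c\in G$, it follows that $G$ contains the group $E$ of flips of sets of even
size. Since $z\notin\Lambda$, the number $m$ is odd and $E$ is the whole kernel
of $\Lambda$ on the blocks. Hence $G=\Lambda$ and $l=m$.

The sets $\ol L_j$ therefore grow by one block at every step up to $j=m$.
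By~\eqref{fixes} and Lemma~\ref{growth}, we can number the blocks so that
$\rho_j$ induces $(j,j+1)$ for $2\le j\le m-1$. Then $\rho_0$, which commutes
with $\rho_2$, lies in $E$, and $\rho_1$ induces $(1,2)$.

If $\Lambda_{>0}$ met $E$ non-trivially, it would contain a flip $v$ involving
exactly one of the blocks $1,2$. It would then contain $v\,v^{\rho_1}=c$, which
it does not. So $\rho_1,\ldots,\rho_{m-1}$ are the Coxeter generators of a
complement $\Sym_m$ to $E$. Finally, $\rho_0\in E$ commutes with
$\rho_2,\ldots,\rho_{m-1}$, so it is the flip of $\{2,\ldots,m\}$. Thus
$\rho_i\mapsto\sigma_i$ defines an isomorphism, and $z$ stands at one end of
the string or the other.
\end{proof}

\section{Primitive groups}\label{s:prim}

In this section $r\ge5$ and $S\cap S^*=\emptyset$. The following proposition
completes the induction, and with it the proof of Theorem~\ref{main}.

\begin{prop}\label{prim}
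Under these assumptions, $\Gamma$ is not primitive.
\end{prop}

\begin{proof}
Suppose that it is. Then $Z=1$, and $\Gamma$ contains no $3$-cycle.

Suppose that $L_{j+1}=L_j\cup\{b\}$ for some middle $j$. The pointwise
stabiliser $N$ of $L_j$ contains $c^*$ and is normalised by $\Gamma_j$. If $N$
fixed $b$, it would be the pointwise stabiliser of $L_{j+1}$, and so would be
normalised by $\rho_j$ as well. But a non-trivial normal subgroup of $\Gamma$
has no fixed point. So some $h\in N$ moves $b$. Also, some conjugate $g$ of $c$
moves $b$ and has its support in $L_{j+1}$. The supports of $g$ and $h$ meet
only in $b$, so $[g,h]$ is a $3$-cycle, a contradiction.

Thus every middle step adds at least two points, and
\[2d>n\ge|L_{d-3}|+|S^*|\ge|S|+|S^*|+2(d-5).\]
Hence $|S|+|S^*|\le9$, and one of the even permutations $c,c^*$ is a double
transposition. By Jordan's theorem $n\le8$. So $n=8$ and $|S|=|S^*|=4$.

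Now $D$ and $D^*$ induce $\Dih_8$ on $S$ and $S^*$ respectively. So the
intransitive group $D\times D^*$ has a subgroup of order $64$. A Sylow
$2$-subgroup of $\Gamma$ is transitive, and therefore has order at least $128$.
It is then a Sylow $2$-subgroup of $\Sym_8$ and contains a transposition. So
$\Gamma=\Sym_8$, a contradiction.
\end{proof}

\section{Consequences}

Applications of Theorem~\ref{main} often begin by showing that the maximal
parabolic subgroups $\Gamma_j$ are intransitive. In the following form, this
step no longer depends on the Classification, and it covers the symmetric and
alternating groups too.

\begin{coro}
Let $\Gamma$ be a transitive string C-group of degree $n$ and rank $d$. Then
$d\le n-1$. If $d>n/2+2$, then every $\Gamma_j$ is intransitive.
\end{coro}

\begin{proof}
The first statement is Lemma~\ref{nminus1}, now valid for all ranks. If
$\Gamma_j$ is transitive, then it is not a giant by Lemma~\ref{basic}(c), so
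$d-1\le n/2+1$.
\end{proof}

\end{document}
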